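\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{convention}{Convention}
\def\R{\mathbb{R}}
\def\d{\partial}
\def\e{\varepsilon}
\def\g{\gamma}
\def\S{\Sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\T{\mathcal{T}}
\def\N{\mathcal{N}}
\def\A{\mathcal{A}}
\def\DD{\mathbf{D}}
\def\QM{Q(M,\d M)}
\def\QB{Q(B^n,\d B)}
\def\ls{\lesssim}

\begin{document}

\title{A gap theorem for the scalar-flat Yamabe invariant of manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study compact spin manifolds with boundary whose Sobolev trace quotient is close to that of the unit ball, with no assumption on the interior geometry. We construct an almost hyperbolic manifold, made of conformal scalar-flat metrics, with the same boundary. This determines the boundaries of the spin manifolds with maximal scalar-flat Yamabe invariant. It also gives manifolds of every dimension $n\geq4$ for which this invariant is positive but not maximal, and a linear stability estimate for Escobar's inequality.
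\end{abstract}

\tableofcontents

\section{Introduction}

The Yamabe problem on a closed manifold is solved by showing that the Yamabe constant is smaller than that of the round sphere, unless the manifold is conformally round. It is much harder to tell how much smaller it is, and what topology is allowed when the difference is small. Sharp answers in dimension three were obtained in \cite{BN,AN}.

In this work we address these questions for the scalar-flat problem on manifolds with boundary. Let $(M^n,g_0)$ be compact and connected, with boundary $\d M$ and $n\geq3$. Escobar \cite{E} introduced the conformal invariant
$$
\QM=\inf_{g\in[g_0]}\frac{\int_MR_g\,dv_g+2\int_{\d M}H_g\,d\sigma_g}{|\d M|_g^{\frac{n-2}{n-1}}}\,,
$$
where $H_g$ is the trace of the second fundamental form. It satisfies $\QM\leq\QB$, where $B^n$ is the unit ball. Test functions with energy below $\QB$ are the key to the existence of scalar-flat metrics with constant mean curvature \cite{E,Ch}, and to the convergence of the associated flow \cite{A}. The compactness of the set of such metrics was recently studied up to the sharp dimensions in \cite{GKMW}.

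The supremum of $\QM$ over all conformal classes is the \emph{scalar-flat Yamabe invariant} $\sigma(M)$. Schwartz \cite{S} proved that $\sigma(M)=\QB$ for handlebodies, that is, for boundary connected sums of copies of $S^1\times B^{n-1}$; see also \cite{Y}. Almost maximality of $\QM$ has been studied for domains of $\R^3$ by Mazurowski and Yao \cite{MY}, and for small perturbations of the ball in \cite{MS}. We know of no earlier example with $0<\sigma(M)<\QB$. Our first result shows that Schwartz's examples account for all possible boundaries in the spin case.

\begin{theorem}\label{thm:class}
If $M$ is spin and $\sigma(M)=\QB$, then each component of $\d M$ is diffeomorphic to $S^{n-1}$ or to a connected sum of copies of $S^1\times S^{n-2}$. By \cite{S}, every connected manifold of this form occurs.
\end{theorem}

There is also a uniform gap.

\begin{theorem}\label{thm:gap}
There exists $\delta=\delta(n)>0$ with the following property. If $M$ is spin and $\QM\geq(1-\delta)\QB$, then every component of $\d M$ with finite fundamental group is diffeomorphic to the standard sphere.
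\end{theorem}

\begin{corollary}
We have $0<\sigma(M)\leq(1-\delta)\QB$ for the following manifolds:

(a) $S^k\times B^{n-k}$, with $2\leq k\leq n-3$;

(b) the unit disc bundle of $T^*S^2$;

(c) Milnor's $E_8$ plumbing in dimensions $n=4k\geq8$, whose boundary is an exotic sphere.
\end{corollary}

Here positivity follows from the product metric, the Eguchi--Hanson metric and the metrics of \cite{Ca}, respectively.

Before stating the main result, we introduce a measure of the distance to the ball. Let $N$ be the rank of the spinor bundle, $P$ the twistor operator and $\nu$ the outward normal. Call $(\psi,\chi)$ a \emph{pair} if $\psi,\chi$ are spinor fields with $\chi=\nu\cdot\psi$ on $\d M$. We let $\e(g)$ be the least number such that
$$
\int_M\big(|P\psi|^2+|P\chi|^2\big)dv_g\leq\e(g)\int_{\d M}|\psi|^2d\sigma_g
$$
on a $2N$-dimensional space of pairs. It vanishes for the unit ball.

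\begin{theorem}\label{thm:main}
For each $\kappa>0$ there exists $\delta=\delta(n,\kappa)>0$ with the following property. Suppose that $M$ is spin and that
$\delta_M:=1-\QM/\QB\leq\delta$. Then:

(a) $\d M$ is diffeomorphic to the boundary of a compact Riemannian $n$-manifold with strictly convex boundary, with sectional curvatures in $[-1-\kappa,-1+\kappa]$, and with no non-contractible loop shorter than $1/\kappa$.

(b) There is a scalar-flat metric $g\in[g_0]$ with $H_g\equiv n-1$ and $\e(g)\leq C(n)\,\delta_M$.
\end{theorem}

The constant $\delta$ is not explicit, and we do not know how to remove the spin hypothesis. The topological conclusion has to be about $\d M$ and not about $M$. Indeed, removing a small ball from a closed manifold of positive scalar curvature gives an almost maximal quotient. In particular, the hypothesis gives no uniform Sobolev inequality in the interior, and it is not a condition on the Yamabe constant of the double. This is the main analytic difficulty.

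The manifold in (a) is a finite-dimensional reduction of the variational problem. Near its ends it consists of concentrated bubbles, like the test functions of \cite{A}. We continue it to all scales by proving that the energy of its points lies below that of the ball by a multiple of $\e$. This follows from two facts: the energy is strictly subharmonic, and the spherical means of $\e$ decay exponentially.

The picture of a moduli space with a collar of bubbles comes from Donaldson's work \cite{D}. The metric we put on it is the information metric, used for instantons in \cite{H}. The spinorial Reilly formula and the chiral boundary condition are used as in \cite{HMZ,R}, and our substitute for interior compactness is Allard's strong constancy lemma \cite{Al,DDG}.

In Section \ref{sec:prelim} we collect the spinorial identities. In Section \ref{sec:small} we compare metrics with small $\e$ to the ball. In Section \ref{sec:bubbles} we construct the manifold of bubbles locally and prove the subharmonicity. In Section \ref{sec:blowup} we prove the decay by a blow-up analysis, and in Section \ref{sec:main} we prove the theorems. The appendix contains some elliptic estimates.

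\section{Preliminary results}\label{sec:prelim}

\begin{notation}
We set $m=n-1$, $q=\frac{2m}{m-1}$ and $\S=\d M$. All integrals are taken with respect to the Riemannian measures \emph{divided by the area} $|\S|$. These are denoted by $dv$ and $d\sigma$, so $\sigma$ is a probability measure. We write
$$
\|F\|^2=\int_M|\nabla F|^2+\int_\S|F|^2 .
$$
Inner products of spinors are real parts of Hermitian products, and Clifford multiplication is written as juxtaposition.
\end{notation}

\begin{convention}
$M$ is spin, $\QM>0$, and all metrics are scalar-flat. By \cite{E} the conformal class contains such a metric with $H>0$. Homothetic metrics are identified. When we work at a given metric $g$, we scale it so that $\int_\S H=m$. The other metrics are then written $g_\omega=e^{2\omega}g$, where $u=e^{(m-1)\omega/2}$ is harmonic and $\int_\S e^{m\omega}=1$.
\end{convention}

Let $\Lambda$ be the Dirichlet-to-Neumann operator. Set $L=q\Lambda+H$ and $T=L^{-1}$. Then $H_{g_\omega}=u^{1-q}Lu$. We define
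$$
h(g)=\sup_\S|H-m|\,,\qquad E(g)=m\Big(\frac{|\S|}{|S^m|}\Big)^{1/m}-m\,.
$$
Thus $E+m$ is a fixed multiple of Escobar's functional, $E(g_\omega)+m=(1+E(g)/m)\la Lu,u\ra$, and $E\geq-m\delta_M$.

For a pair $\Phi=(\psi,\chi)$ put $J\Phi=(\chi,-\psi)$, which is again a pair, and $\DD\Phi=(D\chi,D\psi)$. On $\S$, the tangential operator $\A\psi=\nabla_\nu\psi+\nu D\psi$ satisfies
\begin{equation}\label{eq:A}
\A(\nu\psi)=-\nu(\A+H)\psi\,.
\end{equation}
The Lichnerowicz formula gives $\int_M(|\nabla\psi|^2-|D\psi|^2)=\int_\S\la\A\psi,\psi\ra$. Hence every pair satisfies
\begin{equation}\label{eq:reilly}
\int_M|\nabla\Phi|^2+\int_\S H|\psi|^2=\int_M|\DD\Phi|^2 .
\end{equation}
The condition $\chi=\nu\psi$ is the chiral boundary condition for $\DD$. It is elliptic and self-adjoint \cite{BB}, so $\DD$ is invertible on pairs when $H>0$, as we assume from now on. Since $P_Y\psi=\nabla_Y\psi+\frac1nYD\psi$, we have
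\begin{equation}\label{eq:T}
\T(\Phi):=\int_M|P\Phi|^2=\frac mn\int_M|\DD\Phi|^2-\int_\S H|\psi|^2 .
\end{equation}
Eigenvalues, orthogonality and unit length for pairs always refer to $\int_\S|\psi|^2$. Thus $\e(g)$ is the $2N$-th eigenvalue of $\T$. By the conformal covariance of $P$, the pair $e^{\omega/2}\Phi$ has, with respect to $g_\omega$,
\begin{equation}\label{eq:cov}
\text{energy }\int_Me^{m\omega}|P\Phi|^2\quad\text{and squared length }\int_\S e^{n\omega}|\psi|^2 .
\end{equation}

\begin{lemma}\label{lem:modes}
The form $\int_M|\DD\Phi|^2$ has an orthonormal eigenbasis $\{\Phi_a,J\Phi_a\}$ with eigenvalues $n\mu_a$, where $\mu_1\leq\mu_2\leq\dots$ and $\Phi_a=(\psi_a,\chi_a)$ satisfies
$$
D\psi_a=0\,,\qquad D\chi_a=-n\mu_a\psi_a\,.
$$
For every pair $\Phi'=(\psi',\chi')$,
\begin{equation}\label{eq:Tab}
\T(\Phi_a,\Phi')=\int_\S(m\mu_a-H)\la\psi_a,\psi'\ra\,.
\end{equation}
\end{lemma}

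\begin{proof}
The spectrum is discrete by \eqref{eq:reilly}. Let $\Phi$ be an eigenvector with eigenvalue $n\mu$, and write $\DD\Phi=-n\mu(\alpha,\beta)$. The eigenvalue equation says that $D\alpha=D\beta=0$ and that $\psi=\alpha+\nu\beta$ on $\S$.

Let $(\alpha',\chi_1)=\DD^{-1}(-n\mu\alpha,0)$ and $(\beta',\chi_2)=\DD^{-1}(-n\mu\beta,0)$. Then $\Phi=(\alpha',\chi_1)+J(\beta',\chi_2)$, so $\psi=\alpha'+\nu\beta'$ on $\S$. Boundary values of elements of $\ker D$ are orthogonal to $\nu$ times such boundary values. Hence $\alpha'=\alpha$ and $\beta'=\beta$ on $\S$, and then in $M$ by \eqref{eq:reilly}. This gives the basis, and \eqref{eq:Tab} follows from \eqref{eq:T}.
\end{proof}

Let $V$ be the span of $\Phi_a$ and $J\Phi_a$ for $a\leq N$, and set $\tau=h+\e$. By \eqref{eq:T}, we have $\mu_a=1+O(\tau)$ for $a\leq N$, and $\T\leq2\tau$ on unit elements of $V$.

\section{Metrics with small twistor energy}\label{sec:small}

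We fix a small $\delta_0=\delta_0(n)>0$.

\begin{definition}
A sequence $(M_j,g_j)$ is \emph{admissible} if $\delta_{M_j}\leq\delta_0$, $E(g_j)\leq\delta_0$ and $\tau_j\to0$.
\end{definition}

\begin{convention}
In Sections \ref{sec:small} to \ref{sec:blowup} we work along an admissible sequence, omit the index $j$, take $j$ large and pass to subsequences freely. Constants implicit in $\ls$ do not depend on $j$. The manifolds may vary with $j$. So, arguing by contradiction, each result has a version which holds uniformly when $\tau$ is below a dimensional threshold.
\end{convention}

\subsection{Comparison with the ball}

The bound on $\delta_M$ gives $\|F\|_{L^q(\S)}\ls\|F\|$, so Lemma \ref{lem:moser} applies. We also have
\begin{equation}\label{eq:poinc}
\|F\|^2\ls\int_M|\nabla F|^2+\Big(\int_\S F\Big)^2 .
\end{equation}
Indeed, suppose $\Lambda$ had an eigenvalue $0<s\leq1/2$. Its normalized eigenfunction $F$ would be uniformly bounded. Replacing $u=1$ by $1+tF$ would then multiply $E+m$ by $1-\frac qm(1-s)t^2+O(|t|^3+h)$. This contradicts $E\geq-m\delta_0$ if $\delta_0$ is small.

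Regard $\Psi=(\psi_1,\dots,\psi_N)$ and $\Xi=(\chi_1,\dots,\chi_N)$ as bundle maps from $\mathbb C^N$ to the spinor bundle. We use the Hilbert--Schmidt product divided by $N$, and put $\mu=\mathrm{diag}(\mu_1,\dots,\mu_N)$. Then $\nabla_Y\Xi=Y\Psi\mu+P_Y\Xi$. Set
$$
A=|\Psi|^2,\qquad b=|\nabla\Psi|^2+|P\Xi|^2,\qquad d\varrho=A\,dv\,.
$$
We have $\int_Mb\ls\tau$, and $\varrho(M)\to1/n$ by Lemma \ref{lem:modes}.

The components of $\Phi_a$ lie in the kernel of $\nabla^*\nabla$, and \eqref{eq:A} gives $\d_\nu|\Phi_a|^2=(n\mu_a-H)|\Phi_a|^2$. So $\Psi$ and $\Xi$ are uniformly bounded. Multiply the identity $\Delta(|\Psi|^2+|\Xi|^2)=2b+2n|\Psi\mu|^2$ by $F^2$ and integrate by parts. This gives
\begin{gather}
\int_M(A+b)F^2\ls\|F\|^2,\label{eq:hardy}\\
\int_\S AF^2\ls\int_M(A+b)F^2+\int_M\sqrt{A+b}\,|F||\nabla F|\,.\label{eq:trace}
\end{gather}

\begin{lemma}\label{lem:frame}
There are skew-Hermitian matrices $\g_1,\dots,\g_n$ satisfying the Clifford relations, and a bounded function $Z$ with $\|Z\|^2\ls\tau$, with the following property. Set $\g(x)=\sum x_i\g_i$, $\theta_i(Y)=\la\Psi^*Y\Psi,\g_i\ra$ and $X_i=\la\Psi^*\Xi,\g_i\ra$. Then
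\begin{gather*}
|\Psi^*\Psi-I|+|\Psi^*\Xi-\g(X)|\leq Z\,,\qquad|\Psi^*Y\Psi-\g(\theta(Y))|\ls AZ|Y|\,,\\
|dX-\theta|\ls\sqrt b+\tau A\,,\qquad\operatorname{div}\theta_i=0\,,\qquad\theta_i(\nu)=X_i\,.
\end{gather*}
Moreover, $\mu_{N+1}\geq1+c$ for some $c>0$, and
\begin{equation}\label{eq:V}
\T\leq\e+Ch^2\quad\text{on unit elements of }V.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal Q=\sum_k(\Psi^*e_k\Psi)\otimes(\Psi^*e_k\Psi)$, where $e_k$ is an orthonormal frame. We view $\mathcal Q$ as an operator on skew-Hermitian matrices. Both $\mathcal Q$ and $\Psi^*\Psi$ have gradient $O(\sqrt b)$, and $\int_\S\Psi^*\Psi=I$. By \eqref{eq:poinc}, there is a point of $\S$ where both are within $C\sqrt\tau$ of their means. Let $\Psi_0$ be the unitary part of $\Psi$ at that point, and let $\g_k=\Psi_0^*e_k\Psi_0$. Then
$$
Z_0=|\Psi^*\Psi-I|+\Big|\mathcal Q-\sum\g_k\otimes\g_k\Big|
$$
satisfies $\|Z_0\|^2\ls\tau$.

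Where $Z_0$ is small, $\mathcal Q$ fixes $\Psi^*Y\Psi$ up to $O(Z_0|Y|)$. This gives the estimate for $\Psi^*Y\Psi$, which is trivial elsewhere. Differentiating $\Psi^*\Xi$ gives the estimate for $dX$. With \eqref{eq:hardy}, it also shows that $\Psi^*\Xi-\g(X)$ has Dirichlet energy $O(\tau)$. The mean of this matrix on $\S$ vanishes, because $\int_\S\Psi^*\nu\Psi=0$. We take $Z=Z_0+|\Psi^*\Xi-\g(X)|$. The identities for $\theta_i$ follow from $D\Psi=0$ and $\Xi=\nu\Psi$.

If $\mu_{N+1}\to1$, the same argument shows that the Gram matrix of $\psi_1,\dots,\psi_{N+1}$ is close to the identity at some point. This is impossible in a bundle of rank $N$. Finally, by \eqref{eq:Tab} the cross terms of $\T$ between $V$ and $V^\perp$ are $O(h)$, so the gap gives \eqref{eq:V}.
\end{proof}

Where $Z$ is small, $\theta$ is an orthonormal coframe up to $O(Z)$. Also $|X|=1+O(Z)$ on $\S$. We now use $X:M\to\R^n$ to compare $M$ with $B=B^n$.

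We say that $F_j$ \emph{converges} to $F\in L^2(B)$ if $\limsup\|F_j-\zeta\circ X\|_{L^2(\varrho)}$ tends to zero as the smooth function $\zeta$ tends to $F$ in $L^2(B)$. Convergence on $\S$ is defined in the same way, using $\sigma$. A sequence $G_j$ bounded in $L^2(M)$ has a \emph{weak limit} $G\in L^2(B)$, defined by $X_\#(G_j\varrho)\rightharpoonup G\,dx/|S^m|$.

\begin{proposition}\label{prop:limit}
(i) $E\to0$. The measure $X_\#\varrho$ tends to $dx/|S^m|$ on $B$, and $X_\#\sigma$ tends to the uniform measure on $S^m$.

(ii) If $\sup|F_j|$ and $\|F_j\|$ are bounded, a subsequence converges to some $F\in H^1(B)$. The traces converge, $\theta_i(F_j)$ converges weakly to $\d_iF$, and the Dirichlet energy is lower semicontinuous.

(iii) Given $\eta>0$, there are $v_0,K>0$ such that, for $j$ large,
$$
\int_MF^2d\varrho\leq\eta\|F\|^2+K\tau t^2\qquad\text{whenever }0\leq F\leq t\text{ and }\varrho(F>0)\leq v_0\,.
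$$
\end{proposition}

\begin{proof}
Set $B_{ik}=A\delta_{ik}-\la\theta_i,dX_k\ra$. Integration by parts gives
\begin{equation}\label{eq:push}
\d_iX_\#(F\varrho)=X_\#\big(\theta_i(F)dv-FX_i\,d\sigma\big)+\sum_k\d_kX_\#(FB_{ik}\,dv)\,.
\end{equation}
By Lemma \ref{lem:frame} and \eqref{eq:hardy}, $\int_M|FB_{ik}|\ls\sqrt\tau\,\|F\|_{L^2(\varrho)}$. For small $s>0$ let $G_s=\{Z+|dX-\theta|<s\}$. Its complement has $\varrho$-measure $O(\tau/s^2)$. By the area formula, the density of $X_\#(F\varrho|_{G_s})$ at $x$ is
\begin{equation}\label{eq:area}
\frac{1+O(s)}{|\S|}\sum_{z\in G_s,\ X(z)=x}F(z)\,.
\end{equation}

(i) Take $F=1$. By Lemma \ref{lem:allard}, $X_\#\varrho$ converges in total variation. The limit has mass $1/n$, and its gradient is $-x\lim X_\#\sigma$, which is supported on $S^m$. This identifies both limits. By \eqref{eq:area}, $\lim|\S|/|S^m|$ is an integer. Since $\delta_0$ is small, this integer is $1$. So $E\to0$, and $X$ is injective outside a set whose $\varrho$-measure tends to zero.

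(ii) We may assume $F_j\geq0$. By Lemma \ref{lem:allard}, $X_\#(F_j\varrho)$ converges in total variation to some $F\,dx/|S^m|$. By \eqref{eq:area} and the injectivity, $F_j$ converges to $F$. The statements on derivatives follow from \eqref{eq:push} and the Cauchy--Schwarz inequality. The one on traces follows from \eqref{eq:trace} applied to $F_j-\zeta\circ X$.

(iii) For $U\subset M$ put $\operatorname{Per}U=\int_M\sqrt A\,|\nabla1_U|+\sigma(U)$. We claim that
$$
\varrho(U)\leq\eta\operatorname{Per}U+K\tau\qquad\text{if }\varrho(U)\leq v_0\,.
$$
Otherwise there are sets with $\varrho(U)\to0$, $\tau=o(\varrho(U))$ and $\operatorname{Per}U\ls\varrho(U)$. By \eqref{eq:push} and Lemma \ref{lem:allard}, $X_\#(1_U\varrho)/\varrho(U)$ converges in total variation to an $L^1$ function of mass one. The same holds for $U\cap G_s$, with $s$ fixed. But by \eqref{eq:area}, $X(U\cap G_s)$ has Lebesgue measure $O(\varrho(U))\to0$, a contradiction. Now apply the claim to the superlevel sets of $F^2$, and use \eqref{eq:hardy}.
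\end{proof}

By (ii) and the min-max principle, the eigenvalues of $L$ converge, with multiplicities, to those of the ball. These are $m+ql$ for $l=0,1,\dots$. Likewise $T(\zeta\circ X)$ converges to $T_B\zeta$, where $T_B$ is the corresponding operator of the ball.

Let $f_i$ be the harmonic extension of the projection of $X_i|_\S$ onto the $n$ eigenfunctions with eigenvalues near $m+q$. Lemma \ref{lem:frame} gives
$$
\int_M\la dX_i,dF\ra=\int_\S X_iF+O(\sqrt\tau\,\|F\|)\,,
$$
so $\|f-X\|^2\ls\tau$. From now on we include $|f-X|$ in $Z$. By Lemma \ref{lem:moser}(b),
\begin{equation}\label{eq:f}
\sup_M|f|\leq1+o(1)\,.
\end{equation}

\subsection{Compactness at the scale of the energy}

The next result replaces the missing interior Sobolev inequality.

\begin{proposition}\label{prop:fine}
Suppose that $\tau_j>0$, that $\sup|F_j|$ is bounded, and that $\|F_j\|^2\ls\tau_j$. Then, for each $t>0$,
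$$
\varrho(|F|>t)+\sigma(|F|>t)=o(\tau)\,,
$$
and the conclusions of Proposition \ref{prop:limit}(ii) hold for $F_j/\sqrt{\tau_j}$.
\end{proposition}

\begin{proof}
The bound for $\sigma$ follows from the Sobolev inequality. For $\varrho$, we replace $F$ by $\min\{1,(|F|-t/2)_+\}$. Then $\varrho(F>0)+\sigma(F>0)\ls\tau$, and it suffices to show that $\int F^2d\varrho=o(\tau)$.

Let $\Theta=(\Theta_1,\Theta_2)=\DD^{-1}(F\Psi,0)$, so that $\|\Theta\|^2\ls\tau$. For small $s>0$, the truncation $\Theta^s=\Theta\min\{1,s/|\Theta|\}$ is again a pair. Polarize \eqref{eq:reilly} and use $D(F\Psi)=\nabla F\,\Psi$. This gives
$$
\int_{|\Theta|<s}|\nabla\Theta|^2+\int_\S|\Theta^s|^2\ls\int_M\la F\Psi,D\Theta^s_2\ra\ls s\Big(\int_M\sqrt A\,|\nabla F|+\int_\S F\Big)\ls s\tau\,.
$$
Applying Proposition \ref{prop:limit}(iii) to $(|\Theta^{s/2}|-s/4)_+$, we get $\varrho(|\Theta|>s/2)\ls(\eta/s+K)\tau$.

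Let $k$ be a cutoff function of $|\Theta|$, equal to $0$ below $s/2$ and to $1$ above $s$. Since $D\Psi=0$, the integral of $\la D(k\Theta_2),\Psi\ra$ is a boundary term supported in $\{|\Theta|>s/2\}$. It is $o(\tau)$ by the Sobolev inequality. Therefore
$$
\int kF\,d\varrho\ls\int_{s/2<|\Theta|<s}\sqrt A\,|\nabla\Theta|+o(\tau)\ls\tau\sqrt{\eta+Ks}+o(\tau)\,.
$$
On $\{|\Theta|<s\}$ we use $F^2A=|\DD\Theta|^2$, which gives $\int(1-k)F^2d\varrho\ls s\tau$. Choosing $\eta$ small and then $s$ small proves the first assertion.

For the second, return to the original $F$. For large $R$, apply Proposition \ref{prop:limit}(iii) to $\min\{(|F|-R\sqrt\tau)_+,t\}$. With the first assertion, this shows that $F^2/\tau$ is uniformly integrable with respect to $\varrho$. It is also uniformly integrable on $\S$, by the Sobolev inequality. So we can truncate and apply Proposition \ref{prop:limit}(ii).
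\end{proof}

\section{The manifold of bubbles}\label{sec:bubbles}

\begin{definition}
A metric is \emph{balanced} if the constant function $1$ lies in the span of the first $n+1$ eigenfunctions of $L$. A variation $v=\dot\omega$ is given the squared length $n\int_\S v^2$.
\end{definition}

On the ball, the M\"obius images of the flat metric are balanced. They form the hyperbolic space of curvature $-1$, and the geodesics from the flat metric are
\begin{equation}\label{eq:model}
e^{-\omega}=\cosh t-(x\cdot\xi)\sinh t\quad\text{on }S^m,\qquad|\xi|=1\,.
\end{equation}

\begin{proposition}\label{prop:chart}
In a ball of fixed radius about $\omega=0$ in $C(\S)$, the balanced metrics form an $n$-manifold. It has a parametrization $y\mapsto\omega(y)$ by a fixed ball of $\R^n$, with uniformly bounded derivatives of each order in $C(\S)$. We have $\sup|\omega(0)|\ls h$, and $\omega(0)=0$ if $g$ is balanced. The derivatives at $y=0$ converge on $\S$ to those of the M\"obius family.
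\end{proposition}

\begin{proof}
The operator $T$ of $g_\omega$ is $T_\omega=u^{-1}Tu^{q-1}$. It depends analytically on $\omega\in C(\S)$, with uniform bounds. Take a contour enclosing $1/m$ and $1/(m+q)$ and no other point of the spectrum of $T_B$. On this contour the resolvent of $T$ is uniformly bounded on $L^2$. It is then uniformly bounded on $C(\S)$, by Lemma \ref{lem:moser}(a). So the spectral projections $\Pi_\omega$ are uniformly analytic in $\omega$.

For small $\omega$, the metric $g_\omega$ is balanced if and only if
$$
\mathcal F(\omega):=(I-\Pi_0)(I-\Pi_\omega)1=0\,.
$$
Solutions are smooth, by elliptic regularity. From $1=TH$ we get $\sup|\mathcal F(0)|\ls h$. Since $(q-1)m=m+q$, first-order perturbation theory gives
$$
d\mathcal F(0)=\tfrac{m-1}2\,(I-\Pi_0)\big(1-(m+q)T\big)(1-mT)^{-1}+O(h)\,.
$$
This is uniformly invertible on the range of $I-\Pi_0$. The implicit function theorem and the area normalization give the parametrization.

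Its derivatives at $0$ are obtained from $1$ and the $f_i$ by products, by $T$, by resolvents of $T$ and by contour integration, up to $o(1)$. These operations preserve bounded convergence on $\S$, which proves the last assertion.
\end{proof}

In the rest of this section and in the next one, $g$ is balanced. Its tangent space then has an orthonormal basis $v_i$ converging to $x_i$, which we use to identify unit vectors with points $\xi\in S^m$.

Up to a constant factor, our metric is induced by the embedding $\omega\mapsto e^{m\omega/2}\in L^2(\S)$. The Gauss equation and Proposition \ref{prop:chart} show that
\begin{equation}\label{eq:curv}
\text{the sectional curvatures at $g$ tend to }-1\,.
\end{equation}
They also show that unit speed geodesics through $g$ satisfy, at $g$,
\begin{equation}\label{eq:acc}
\ddot\omega-\dot\omega^2+1\to0\quad\text{in }L^2(\S)\,.
\end{equation}

\begin{proposition}\label{prop:sub}
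We have $h\ls\e$, $|\nabla E|\ls\e$ and $\Delta E\geq c\,\e$, where the derivatives are taken on the manifold of balanced metrics. At a critical point of $E$ the mean curvature is constant.
\end{proposition}

\begin{proof}
Since $H=L1$ and $g$ is balanced, $H-m=y\cdot(f-\int_\S f)$ for some $y\in\R^n$. Thus $h\ls|y|$, and $\int_\S HX=y/n+o(|y|)$. By \eqref{eq:Tab}, the entries of $\int_\S H\Psi^*\nu\Psi$ are values of $\T$ on $V$. So \eqref{eq:V} gives $|y|\ls\e+h^2$, and hence $h\ls\e$. The derivative of $E$ in the direction $v$ is a multiple of $\int_\S(H-m)v$. Therefore $|\nabla E|$ is comparable to $|y|$, which proves the assertions on the gradient.

We turn to the Laplacian. Since $D\Psi=0$, we have
$$
\Delta(\Psi^*\Xi)=2\sum_k(\nabla_k\Psi)^*P_k\Xi\,.
$$
So $\sum_if_i\Delta X_i\leq|f|\,b$. By \eqref{eq:A}, on $\S$,
$$
\d_\nu(\Psi^*\Xi)=\Psi^*\nu\Psi\,(n\mu-H)+\big[(\A\Psi)^*\nu\Psi-\Psi^*\nu\A\Psi\big].
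$$
The bracket is Hermitian, so it does not contribute to $\d_\nu X_i$. Green's formula now gives
\begin{align*}
\la(L-m-q)f_i,f_k\ra={}&qn\int_\S f_i\la\Psi^*\nu\Psi(\mu-I),\g_k\ra\\
&+(1-q)\int_\S(H-m)f_iX_k-q\int_Mf_i\Delta X_k\,.
\end{align*}
In particular these numbers are $O(\e)$.

Let $\bar\mu$ be the mean of $\mu_1,\dots,\mu_N$, and sum over $i=k$. The first term gives $qn(\bar\mu-1)+o(\e)$. The second is $o(\e)$, because $f\cdot X$ converges to $1$. By \eqref{eq:Tab}, $\int_Mb=m(\bar\mu-1)+o(\e)$. Using \eqref{eq:f}, we obtain
\begin{equation}\label{eq:steklov}
\sum_i\la(L-m-q)f_i,f_i\ra\geq q\Big(\frac nm-1\Big)\int_Mb-o(\e)\geq c\,\e\,,
\end{equation}
since $\e$ is at most the trace of $\T$ on $V$, which is $2N\int_Mb$.

Along a curve with $\int_\S u^q=1$ we have, at $u=1$,
$$
\frac{d^2}{dt^2}\la Lu,u\ra=2\la(L-m-q)\dot u,\dot u\ra+2\int_\S(H-m)\ddot u\,.
$$
We sum this over the geodesics with velocities $v_i$. By \eqref{eq:acc}, the sum of the functions $\ddot u$ converges to a constant, so the last term contributes $o(\e)$.

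For the other term, expand $v_i$ in eigenfunctions of $L$. Its component along the first one is $O(h)$, because $\int_\S v_i=0$. Its component along the next $n$ is $f_i+o(1)$. The remaining components contribute nonnegatively. The assertion follows from \eqref{eq:steklov}.
\end{proof}

\begin{lemma}\label{lem:geo}
Fix $R>0$. The geodesics $g_{t,\xi}=g_{\omega_{t,\xi}}$ issuing from $g$ exist for $t\leq R$ and form admissible sequences. They satisfy $|\frac d{dt}\e|\ls\e$ almost everywhere. Uniformly in $t$ and $\xi$, the function $e^{-\omega_{t,\xi}}$ and its $t$-derivative converge on $\S$ to those in \eqref{eq:model}.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:chart} and the maximum principle, $\sup_M|\dot\omega|\ls1$. So \eqref{eq:cov} gives the bound on $\e$. Proposition \ref{prop:sub} then keeps $h$ and $E$ small, and a continuity argument gives the existence. By \eqref{eq:acc}, $w=e^{-\omega}$ satisfies $\ddot w=w+o(1)$ in $L^2(\S)$, which gives the last assertion.
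\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

Consider a geodesic which concentrates at a point of $\S$. By \eqref{eq:cov}, we have good control on the half of the pairs in $V$ that do not vanish at this point. The next proposition shows that the other half cannot make $\e$ grow.

\begin{proposition}\label{prop:half}
Let $v$ be a unit tangent vector at $g$, and assume $\e>0$. Suppose there is an $N$-dimensional space $W$ of pairs whose unit elements satisfy, uniformly,
$$
\T(\Phi)=o(\e)\qquad\text{and}\qquad\int_\S\big||\psi|^2-1-v\big|\to0\,.
$$
Then $\e(\exp_gv)\leq\e(g)/2$.
\end{proposition}

\begin{proof}
Here $\tau$ is comparable to $\e$. We may assume that $v$ converges to $x\cdot\xi$ and that the matrices $\g_i$ converge. Write $\g_\xi=\g(\xi)$ and
$$
\varphi=\Xi+\Psi\g_\xi\,.
$$
Then $\nu\varphi=\varphi\g_\xi$ on $\S$. The columns of $(\varphi,\varphi\g_\xi)$ span a subspace $V_\xi$ of $V$.

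\medskip\noindent\emph{Step 1: $\int_M|P\varphi|^2=o(\tau)$.}
By the gap in Lemma \ref{lem:frame}, $W$ approaches $V$. An element of $V$ has first component $\Psi c+\Xi d$, whose length on $\S$ converges to $|c+\g(x)d|$. For elements of $W$ the limit vanishes at $x=-\xi$, so $c=\g_\xi d$ in the limit. Thus $W$ approaches $V_\xi$.

The form $\T$ is nonnegative, it is $O(\tau)$ on $V$, and its cross terms between $V$ and $V^\perp$ are $O(\tau)$. Hence $\T=o(\tau)$ on unit elements of $V_\xi$.

\medskip\noindent\emph{Step 2: a div-curl system.}
We have $\nabla_Y\varphi=Y\Psi\mu+P_Y\varphi$ and $P\Xi=P\varphi-\nabla\Psi\g_\xi$. Define matrix-valued functions and one-forms by
\begin{align*}
c_\pm&=\varphi^*\Psi\mp\g_\xi\varphi^*\Xi\,,\\
\vartheta_\pm(Y)&=(Y\Psi)^*\Psi\mp\g_\xi\big((Y\Psi)^*\Xi+\varphi^*Y\Psi\big)\,,
\end{align*}
and put $\beta_\pm=dc_\pm-\vartheta_\pm$. Then
\begin{equation}\label{eq:beta}
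\beta_\pm=\varphi^*\nabla\Psi\pm\g_\xi\varphi^*\nabla\Psi\g_\xi+O\big(|P\varphi|+\tau\sqrt A\big)\,.
\end{equation}
We compute $\operatorname{div}\beta_\pm$ and $d\vartheta_\pm$, using that $\Psi$ and $\Xi$ lie in the kernel of $\nabla^*\nabla$ and that $\sum_ke_kP_k=0$. The terms quadratic in $\Psi$ cancel up to $O(\tau A)$, and we find
\begin{equation}\label{eq:divcurl}
|\operatorname{div}\beta_\pm|\ls|P\varphi|\sqrt b+\tau A\,,\qquad|d\vartheta_\pm|\ls\sqrt b+\tau A\,.
\end{equation}
On $\S$, \eqref{eq:A} gives $\d_\nu c_+=2(n-H)\varphi^*\Psi+O(\tau)$, while $\vartheta_+(\nu)=2\varphi^*\Psi$. Substituting $\Xi=\nu\Psi$ in $c_-$ and $\vartheta_-$, we conclude that
\begin{equation}\label{eq:bc}
\beta_+(\nu)=O(\tau)\,,\qquad c_-=0\,,\qquad\vartheta_-|_{T\S}=0\qquad\text{on }\S\,.
\end{equation}

\medskip\noindent\emph{Step 3: the weak limit of $\nabla\Psi/\sqrt\tau$ is zero.}
Let $G_k$ be the weak limit of $\Psi^*\nabla_{\theta_k}\Psi/\sqrt\tau$, and write $\phi=\g(x+\xi)$. Apply the Ricci identity $\sum_le_lR(e_l,e_k)\varphi=\pm\frac12\mathrm{Ric}(e_k)\varphi$, whose sign depends only on conventions, to the formula for $\nabla\varphi$. This gives
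$$
(n-2)\nabla_k\Psi\,\mu=\pm\tfrac12\mathrm{Ric}(e_k)\varphi-\sum_le_l\big(d^\nabla P\varphi\big)(e_l,e_k)\,.
$$

We test this identity with one-forms constructed as follows. Start with $\sum_i\theta_i\otimes\Psi\zeta_i(X)$, where the $\zeta_i$ are matrices compactly supported in the open ball. Multiply by a cutoff function supported where $Z$ is small; there $\varphi$ is invertible. Then project orthogonally to the space of one-forms $Y\mapsto S(Y)\varphi$ with $S$ real symmetric. These test forms have bounded energy, vanish on $\S$ and annihilate the Ricci term. By Step 1, the limit of the identity says that
$$
G_k=\g(S_k)\,\phi\,,
$$
where the $S_k$ are the columns of a real symmetric matrix field $S$. It is trace-free because $D\Psi=0$.

Next, $\beta=\frac12(\beta_++\beta_-)$ satisfies $d\beta=d\big(Y\mapsto\Psi^*Y\Psi\big)$, and $\beta(\theta_k)/\sqrt\tau$ has weak limit $\phi^*G_k=-\phi\,\g(S_k)\,\phi$. Test this equation with the two-forms $\zeta(X)\theta_k\wedge\theta_l$, cut off as above. In the limit,
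$$
-\d_k\big(\phi\,\g(S_l)\phi\big)+\d_l\big(\phi\,\g(S_k)\phi\big)=G_k^*\g_l+\g_lG_k-G_l^*\g_k-\g_kG_l\,.
$$
The terms without derivatives of $S$ cancel, leaving $\d_kS_l=\d_lS_k$. Hence $S=\nabla^2w$ for a harmonic function $w$ on $B$, and $\int_B|x+\xi|^2|S|^2<\infty$.

Now $\phi\,\g(S_k)\phi=|x+\xi|^2\g(\mathcal RS_k)$, where $\mathcal R$ is the reflection across $(x+\xi)^\perp$. By \eqref{eq:beta}, the limit of $\beta_+/\sqrt\tau$ is $-2$ times the part of this expression orthogonal to $\xi$. By \eqref{eq:divcurl} and \eqref{eq:bc}, this limit is divergence-free and has zero normal trace.

The entries of $S$ are harmonic with polynomial growth, so they have distributional boundary values. Since $\mathcal Rx=-\xi$ on $S^m$, the condition on the normal trace says that $Sx$ is radial on $S^m\setminus\{-\xi\}$. But $Sx=\nabla\ell$, where $\ell=x\cdot\nabla w-w$ is harmonic. So $\ell$ is a constant plus a finite combination of the Poisson kernel at $-\xi$ and its derivatives in the pole. A nonzero combination has $\int_B|x+\xi|^2|\nabla\ell|^2=\infty$. Therefore $\ell$ is constant, $w$ is affine and $G_k=0$.

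\medskip\noindent\emph{Step 4: $\int_M|\varphi|^2|\beta_\pm|^2=o(\tau)$.}
Let $\alpha$ be the real or imaginary part of an entry of $\beta_\pm$, and let $(\varphi_1,\varphi_2)$ be a column of $(\varphi,\varphi\g_\xi)$. Set
$$
s=(\alpha\varphi_1,\mp\alpha\varphi_2)\,,\qquad\Theta=\DD^{-1}s\,,
$$
so that $\|\Theta\|^2\ls\int_M|s|^2\ls\tau$. The Clifford relations give the pointwise identity
$$
|s|^2=\la s,\DD\Theta\ra=\la\alpha,dF\ra+\la\alpha,d^*\Omega\ra+O\big(|\alpha||\nabla\varphi||\Theta|\big)\,.
$$
Here $F=\la\varphi_1,\Theta_2\ra\mp\la\varphi_2,\Theta_1\ra$ and, up to an overall sign,
$$
\Omega(Y,Y')=\la\varphi_1,YY'\Theta_2\ra\mp\la\varphi_2,YY'\Theta_1\ra\qquad\text{for }Y\perp Y'.
$$
On $\S$ we have $\Omega(\nu,\cdot)=0$ for the upper sign and $F=0$ for the lower sign. By \eqref{eq:hardy}, $\|F\|+\|\Omega\|\ls\sqrt\tau$.

In the term containing $\Omega$, replace $\vartheta_\pm$ by $k\vartheta_\pm$, where $k$ is a cutoff function of $A$ equal to $0$ below $1/2$ and to $1$ above $3/4$. Since $|\vartheta_\pm|\ls\sqrt A$, Proposition \ref{prop:fine} shows that this changes $\alpha$ by $o(\sqrt\tau)$ in $L^2(M)$. Moreover $|d(k\vartheta_\pm)|\ls\sqrt{Ab}+\tau A$.

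We now integrate by parts. By \eqref{eq:bc}, the boundary terms are $o(\tau)$. By Step 1 and \eqref{eq:hardy},
$$
\int_M|P\varphi|\sqrt b\,|\Theta|\leq o(\sqrt\tau)\Big(\int_Mb|\Theta|^2\Big)^{1/2}=o(\tau)\,.
$$
Hence \eqref{eq:divcurl} yields
\begin{equation}\label{eq:s}
\int_M|s|^2\ls\int_M\sqrt{Ab}\,|\Theta|+o(\tau)\,.
\end{equation}

Let $\Theta^1=\Theta\min\{1,1/|\Theta|\}$. By Proposition \ref{prop:fine}, the set $\{|\Theta|>1\}$ has $\varrho$-measure $o(\tau)$. By \eqref{eq:hardy}, its contribution to \eqref{eq:s} is $o(\tau)$. The same proposition shows that $\Psi^*\Theta^1/\sqrt\tau$ converges to a pair $\Theta_\infty$ in $H^1(B)$. By Step 3 the weak limit of $\Psi^*s/\sqrt\tau$ is zero, so $\DD\Theta_\infty=0$. Then $\Theta_\infty=0$, by \eqref{eq:reilly} on the ball. Since $\Psi$ is almost unitary off a set of $\varrho$-measure $o(\tau)$, we get $\int|\Theta^1|^2d\varrho=o(\tau)$. So the right-hand side of \eqref{eq:s} is $o(\tau)$.

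\medskip\noindent\emph{Step 5: the energy concentrates at $-\xi$.}
Set $y=1+f\cdot\xi$. We claim that
\begin{equation}\label{eq:conc}
\int_M|y|\,b=o(\tau)\,.
\end{equation}
Let $\lambda$ be the least singular value of $\varphi$, and fix $r>0$. By Steps 1 and 4, the integral of $b$ over $\{\lambda\geq r/4\}$ is $o(\tau)$.

For the remaining region, let $k$ be a cutoff function of $\lambda$, equal to $1$ below $r/4$ and to $0$ above $r/2$. Then $|\nabla k|\ls\sqrt A+|P\varphi|$. Where $Z$ is small, $\lambda\geq|f+\xi|-CZ\geq y-CZ$. Hence $Z$ is bounded below on $U=\{\lambda\leq r/2,\ y\geq r\}$, and so $\varrho(U)+\sigma(U)=o(\tau)$. The function $y$ is harmonic with bounded normal derivative. Caccioppoli's inequality and \eqref{eq:hardy} give
$$
\int_Mk^2(y-r)_+^2\,b\ls\|k(y-r)_+\|^2\ls\int_U|\nabla k|^2+\sigma(U)=o(\tau)\,.
$$
Since $y\geq-o(1)$ by \eqref{eq:f}, and $r$ is arbitrary, \eqref{eq:conc} follows.

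\medskip\noindent\emph{Step 6: conclusion.}
Write $\exp_gv=g_\omega$. By Lemma \ref{lem:geo}, $u$ converges on $\S$ to the model function given by \eqref{eq:model} with $t=1$. The value of this function at $-\xi$ is $e^{-(m-1)/2}$. Given $\eta>0$, apply Lemma \ref{lem:moser}(b) to the harmonic function $u-C_\eta y$. This gives $e^{m\omega}=u^q\leq e^{-m}+\eta+C_\eta|y|$ on $M$.

Let $\Phi\in V$ be a unit element. By \eqref{eq:V} and \eqref{eq:conc}, its energy in \eqref{eq:cov} is at most $(e^{-m}+o(1))\e$. On $\S$, $|\psi|^2$ converges to $1+x\cdot z$ for some $z$ with $|z|\leq1$. So its squared length in \eqref{eq:cov} tends to $\cosh1+(z\cdot\xi)\sinh1\geq e^{-1}$. Therefore $\e(g_\omega)\leq(e^{1-m}+o(1))\e\leq\e/2$.
\end{proof}

\begin{proposition}\label{prop:decay}
There is $C=C(n)$ such that, for each integer $R\geq1$ and $j$ large, the mean of $\e(g_{R,\xi})$ over $\xi\in S^m$ is at most $C2^{-R}\e(g)$.
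\end{proposition}

\begin{proof}
Transplant the space $V_\xi$ of the previous proof to $g_{t,\xi}$. On $(\S,g)$ its unit elements have $|\psi|^2\to1+x\cdot\xi$. For the model \eqref{eq:model},
$$
e^\omega(1+x\cdot\xi)=e^t(1+\dot\omega)\,.
$$
By Lemma \ref{lem:geo} and \eqref{eq:cov}, the unit elements of the transplanted space satisfy $|\psi|^2=1+\dot\omega+o(1)$ in $L^1(\S)$, and
$$
\T\ls I_t(\xi):=e^{-t}\int_Me^{m\omega_{t,\xi}}\,b\,.
$$

We use the uniform version of Proposition \ref{prop:half}. It gives $\eta(n)>0$ such that either $\e(g_{t+1,\xi})\leq\frac12\e(g_{t,\xi})$ or $\eta\,\e(g_{t,\xi})\leq I_t(\xi)$. In both cases, by Lemma \ref{lem:geo},
$$
\e(g_{t+1,\xi})\leq\tfrac12\e(g_{t,\xi})+CI_t(\xi)\,.
$$
The mean over $\xi$ of $e^{m\omega_{t,\xi}}=u_{t,\xi}^q$ is a subharmonic function on $M$ with bounded normal derivative. On $\S$ it converges to $1$. By Lemma \ref{lem:moser}(b), it is at most $1+o(1)$ on $M$. So the mean of $I_t$ is at most $Ce^{-t}\e(g)$, and the assertion follows by iteration.
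\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Assume $\delta_M\leq\delta_0$. For small $\eta>0$, let $\N_\eta$ be the set of balanced metrics with $E<\delta_0$, $\e<\eta$ and $h<\sqrt\eta$. By Propositions \ref{prop:limit}(i), \ref{prop:chart} and \ref{prop:sub}, it is an $n$-manifold on which $h\leq C\e$ and $|E|\leq\delta_0/2$.

\begin{proposition}\label{prop:key}
There are $\eta,c,C>0$, depending only on $n$, such that $-C\e\leq E\leq-c\,\e$ on $\N_\eta$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:decay}, there is $R$ with the following property when $\eta$ is small. Each $g\in\N_\eta$ is joined by a geodesic of length $R$ to some $g'\in\N_\eta$ with $\e(g')\leq\e(g)/2$. By Proposition \ref{prop:sub} and Lemma \ref{lem:geo}, $|E(g')-E(g)|\leq C\e(g)$. Iterating, we obtain an admissible sequence, along which $E\to0$ by Proposition \ref{prop:limit}(i). Hence
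\begin{equation}\label{eq:crude}
|E|\leq C\e\quad\text{on }\N_\eta\,.
\end{equation}

Suppose the upper bound fails for every $\eta$ and $c$. Then there is an admissible sequence of balanced metrics with $\e>0$ and $E\geq-o(\e)$. Fix an integer $R\geq2$, and let $\bar E(t)$ be the mean of $E(g_{t,\xi})$ over $\xi$.

By \eqref{eq:curv}, the exponential map is a local diffeomorphism on the ball of radius $R$, with polar volume density $(1+o(1))\sinh^mt$. We apply the divergence theorem on this ball, together with Proposition \ref{prop:sub} and Lemma \ref{lem:geo}. This gives $\bar E'\geq-o(\e)$ on $[0,R]$, and $\bar E'\geq c'\e$ on $[1,2]$ with $c'>0$ independent of $R$. So $\bar E(R)\geq c'\e-o(\e)$.

On the other hand, \eqref{eq:crude} and Proposition \ref{prop:decay} give $\bar E(R)\leq C2^{-R}\e$. This is a contradiction for large $R$.
\end{proof}

We fix this $\eta$ and write $\N=\N_\eta$. Since $E\geq-m\delta_M$, we have
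\begin{equation}\label{eq:small}
h+\e\leq C\delta_M\quad\text{on }\N\,.
\end{equation}
So, if $\delta_M$ is small, geodesics cannot leave $\N$, and $\N$ is complete. It remains to show that $\N$ is not empty and to describe its ends. From now on $(M,g_0)$ is fixed, with $R_{g_0}=0$ and $H_{g_0}>0$.

\begin{proposition}\label{prop:end}
If $\delta_M$ is small, there is a proper embedding $\iota:\S\times(0,\lambda_0]\to\N$ such that the complement of $\iota(\S\times(0,\lambda_0))$ is compact with strictly convex boundary. Moreover, $E\circ\iota\to0$ as $\lambda\to0$.
\end{proposition}

\begin{proof}
The operator $T_0$ of $g_0$ has a positive kernel $\mathcal G(p,z)$, continuous off the diagonal and asymptotic to $c_m\,d(p,z)^{1-m}$ along it; see \cite[Appendix B]{A}. Let $\rho(p,z)$ be smooth, equal to $d(p,z)^2$ near the diagonal and positive off it. Define
$$
k=\Big(\frac{2\lambda}{\lambda^2+\rho(p,\cdot)}\Big)^{\frac{m-1}2},\qquad u_1=mT_0(k^{q-1})\,,\qquad u_2=mT_0(u_1^{q-1})\,.
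$$
In the flat half-space, $k$ is the boundary value of the conformal factor of the unit ball, and it is reproduced by this operation. We use this fact near $p$. Far from $p$ we use that $k^{q-1}$ is a multiple of an approximate identity. It follows that $u_1$ and $u_2$ both equal
$$
(1+o(1))\,c_m^{-1}\,k\,\mathcal G(p,\cdot)\,\rho(p,\cdot)^{\frac{m-1}2}\,,
$$
uniformly on $\S\times\S$ as $\lambda\to0$.

So the metric $g_{p,\lambda}$ with conformal factor $u_2$ has mean curvature $m(u_1/u_2)^{q-1}\to m$, and its area tends to $|S^m|$. In rescaled Fermi coordinates it converges locally uniformly to the unit ball minus a boundary point. Cutting off the twistor pairs of the ball near that point shows that $\e(g_{p,\lambda})\to0$. These metrics therefore form admissible sequences.

Let $\iota(p,\lambda)$ be the balanced metric obtained from $g_{p,\lambda}$ by the correction $\omega(0)$ of Proposition \ref{prop:chart}. Since $\mathcal G>0$, all derivatives of $\log u_2$ with respect to $p/\lambda$ and $\log\lambda$ are uniformly bounded. Hence so are those of the correction. The correction tends to zero, so its derivatives tend to zero by interpolation.

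Consequently, in the rescaled coordinates, the pullback metric is $C^1$-close to $\lambda^{-2}(d\lambda^2+g_0|_\S)$. Thus $\iota$ is a diffeomorphism on balls of a fixed radius, and the slices are strictly convex. If $\iota(p,\lambda)=\iota(p',\lambda')$, comparing the area measures shows that the two parameters lie in one such ball. So $\iota$ is injective when $\lambda_0$ is small. It is proper, since $\sup u_2\to\infty$ as $\lambda\to0$.

To prove compactness, take a sequence in $\N$ with conformal factors $u_l$ relative to $g_0$, scaled to have area $|S^m|$. We have $u_l=T_0(H_lu_l^{q-1})$, with $H_l=m+O(\delta_M)$. If the $u_l$ are bounded, they are equicontinuous and bounded below. Then a subsequence converges in $\N$, by Proposition \ref{prop:chart}.

Otherwise we rescale at a maximum point. In the limit we get a nonzero harmonic function $U$ of finite energy on the half-space. In Euclidean measures it satisfies
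$$
\int_{\R^m}U^q\leq|S^m|\,,\qquad q\int_{\R^n_+}|\nabla U|^2\leq m(1+C\delta_M)\int_{\R^m}U^q .
$$
We now use the sharp trace inequality. Its extremals are the bubbles \cite{E0,Be}, and its minimizing sequences are compact up to translations and dilations \cite{Li}. Hence $U$ carries almost all of the area and is close to a bubble in $L^q$, with an error tending to zero with $\delta_M$.

So there are $(p_l,\lambda_l)$, with $\lambda_l\to0$, such that the conformal factor $w_l$ of our metric relative to $g_{p_l,\lambda_l}$ is close to $1$ in $L^q$. Since $Lw_l=H_lw_l^{q-1}$ in that metric, Lemma \ref{lem:moser}(c) shows that $w_l$ is uniformly close to $1$. By Proposition \ref{prop:chart}, our metric lies in $\iota(\S\times(0,\lambda_0))$ for large $l$. This proves compactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\N_0$ be the compact manifold of Proposition \ref{prop:end}. Its boundary is diffeomorphic to $\S$. By \eqref{eq:small} and \eqref{eq:curv}, its curvature tends uniformly to $-1$ as $\delta_M\to0$. By Lemma \ref{lem:geo}, a geodesic loop in $\N$ of length at most $1/\kappa$ would have length $o(1)$. Proposition \ref{prop:chart} excludes this, and (a) follows.

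Since $E\leq0$ on $\N$ and $E\to0$ along the ends, $E$ attains its minimum on $\N$. The minimizer has constant mean curvature by Proposition \ref{prop:sub}, and it satisfies \eqref{eq:small}. This proves (b).
\end{proof}

For the topological results, let $\S_0$ be a component of $\S$, and keep only the component of $\N$ which contains it. Let $\Gamma$ be the image of $\pi_1(\S_0)$ in $\pi_1(\N)$, and let $\N_\Gamma$ be the corresponding cover. Then $\S_0$ lifts to a compact boundary component of the preimage $\N_{0,\Gamma}$ of $\N_0$. The preimage of $\N_0$ in the Cartan--Hadamard manifold $\widetilde\N$ is convex.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Take $\kappa=1/2$. The group $\pi_1(\N)$ is torsion-free, so $\Gamma$ is trivial if $\pi_1(\S_0)$ is finite. Radial projection from an interior point of the convex set is then an injective local diffeomorphism $\S_0\to S^{n-1}$. It is onto because $\S_0$ is closed.
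\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Now $\kappa$ can be taken arbitrarily small, while $\Gamma$ is generated by a fixed number $k$ of elements. By the previous proof we may assume that $\Gamma$ is not trivial. We use a shortening argument in the spirit of \cite{KW}.

Consider finite connected graphs mapped into the interior of $\N_{0,\Gamma}$ surjectively on $\pi_1$. Among those of least rank, choose one whose length is within $1$ of the infimum. We may assume that it has at most $3k$ edges, all geodesic. By minimality of the rank, no embedded cycle is null-homotopic.

By the pigeonhole principle there is $\ell$, bounded in terms of $k$, such that each edge is shorter than $\ell$ or longer than $\ell'$. Here $\ell'$ may be any prescribed function of $k$ and $\ell$. For small $\kappa$ the short edges form a forest. Collapse its components and straighten the long edges. This increases the length by at most $C(k)\ell$.

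Two edges leaving a vertex cannot stay close for a length much larger than $C(k)\ell$. Otherwise, sliding one along the other would give a graph shorter than the infimum. So, in $\widetilde\N$, consecutive edges have Gromov product at most $C(k,\ell)$.

Choose $\ell'$ much larger than this bound. Let $p_-,p,p_+$ be consecutive vertices of the lifted tree. By hyperbolicity, each $x\in\widetilde\N$ satisfies
$$
\max\{d(x,p_-),d(x,p_+)\}>d(x,p)\,.
$$
Hence distinct vertices of the tree have distinct images, and each $x$ has either one nearest vertex or two adjacent ones.

It follows that the distance to the vertex set in $\N_\Gamma$ has no critical points in the sense of \cite{GS}, except the vertices and the midpoints of the edges. At a midpoint it is the minimum of two distance functions with opposite gradients, and a handle of index one is attached. So its large sublevel sets are handlebodies.

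By convexity, a gradient-like field can be chosen to point out of $\N_{0,\Gamma}$ along the whole boundary. Its flow defines an injective local diffeomorphism from $\S_0$ to the boundary of a large sublevel set. That boundary is connected, so the map is onto. Since $\S_0$ is orientable, it is a connected sum of copies of $S^1\times S^{n-2}$.
\end{proof}

\appendix
\section{Some elliptic estimates}

\begin{lemma}\label{lem:moser}
Suppose that $1\leq H\leq2m$ and that $\|F\|_{L^q(\S)}\leq C_0\|F\|$ for all $F$. The following hold, with constants depending only on $n$, $C_0$ and $K$.

(a) If $F\geq0$ is subharmonic and $\d_\nu F\leq KF$, then $\sup_MF\leq C\|F\|_{L^2(\S)}$. Moreover, $T$ is bounded on $C(\S)$, and a fixed power of $T$ is bounded from $L^2(\S)$ to $C(\S)$.

(b) If $F$ is subharmonic, $\d_\nu F\leq K$ and $\sigma(F>t)$ is small, then $\sup_MF\leq t+C\sigma(F>t)^{1/m}$.

(c) If $|LF|\leq K(1+|F|^{q-2})|F|+t$ and $\|F\|_{L^q(\S)}$ is small, then $\sup_\S|F|\leq C(\|F\|_{L^q(\S)}+t)$.
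\end{lemma}

\begin{proof}
These are the iterations of Moser and De Giorgi, which use only the Sobolev inequality and the chain rule. For (a), test with powers of $F$. This gives $\|F\|_{L^{pq/2}(\S)}\leq(Cp)^{1/p}\|F\|_{L^p(\S)}$ for $p\geq2$. The same test shows that $T$ raises the integrability exponent by a fixed factor, and maps $L^p(\S)$ to $C(\S)$ for $p>m$. The bound on $C(\S)$ is the maximum principle.

For (b), test with $(F-s)_+$. For $s'>s\geq t$ this gives $(s'-s)^q\sigma(F>s')\leq C\sigma(F>s)^{q-1}$, and Stampacchia's lemma applies.

In (c), the potential $|F|^{q-2}$ is small in $L^m(\S)$, so it can be absorbed in the first step of the iteration. After that step it is bounded in $L^p(\S)$ for some $p>m$, and the iteration continues as in (a).
\end{proof}

The next lemma is Allard's \cite{Al}; the proof follows \cite[Lemma 3.2]{DDG}.

\begin{lemma}\label{lem:allard}
Let $\nu_j\geq0$ be measures of bounded mass, supported in a fixed ball of $\R^n$. Suppose that $\nabla\nu_j=\lambda_j+\operatorname{div}B_j$, where $\lambda_j$ and $B_j$ are measures supported in that ball, $\lambda_j$ has bounded mass, and the mass of $B_j$ tends to zero. Then a subsequence of $\nu_j$ converges in total variation to an $L^1$ function.
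\end{lemma}

\begin{proof}
Mollifying at arbitrarily fine scales, we may assume that the data are smooth. Write $\nu_j=a_j+b_j$, where $a_j=\Delta^{-1}\operatorname{div}\lambda_j$ and $b_j=\Delta^{-1}\operatorname{div}\operatorname{div}B_j$. The sequence $a_j$ is precompact in $L^1_{loc}$. The sequence $b_j$ tends to zero as distributions, and also in measure by the weak $(1,1)$ estimate. Since $b_j\geq-a_j$, its negative part is locally uniformly integrable and tends to zero in $L^1_{loc}$. By the convergence as distributions, so does its positive part.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AN} K. Akutagawa and A. Neves, 3-manifolds with Yamabe invariant greater than that of $\mathbb{RP}^3$, J. Differential Geom. 75 (2007).
\bibitem{Al} W. Allard, An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled, Proc. Sympos. Pure Math. 44 (1986).
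\bibitem{A} S. Almaraz, Convergence of scalar-flat metrics on manifolds with boundary under a Yamabe-type flow, J. Differential Equations 259 (2015).
\bibitem{BB} C. B\"ar and W. Ballmann, Guide to boundary value problems for Dirac-type operators, arXiv:1307.3021.
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993).
\bibitem{BN} H. Bray and A. Neves, Classification of prime 3-manifolds with Yamabe invariant greater than $\mathbb{RP}^3$, Ann. of Math. 159 (2004).
\bibitem{Ca} R. Carr, Construction of manifolds of positive scalar curvature, Trans. Amer. Math. Soc. 307 (1988).
\bibitem{Ch} S. Chen, Conformal deformation to scalar flat metrics with constant mean curvature on the boundary in higher dimensions, arXiv:0912.1302.
\bibitem{DDG} G. De Philippis, A. De Rosa and F. Ghiraldin, Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies, arXiv:1609.01908.
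\bibitem{D} S. Donaldson, An application of gauge theory to four-dimensional topology, J. Differential Geom. 18 (1983).
\bibitem{E0} J. Escobar, Sharp constant in a Sobolev trace inequality, Indiana Univ. Math. J. 37 (1988).
\bibitem{E} J. Escobar, Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary, Ann. of Math. 136 (1992).
\bibitem{GKMW} L. Gong, S. Kim, M. Musso and J. Wei, On critical dimensions for compactness in the boundary Yamabe problem, I and II, arXiv:2609.39945 and arXiv:2610.10485.
\bibitem{GS} K. Grove and K. Shiohama, A generalized sphere theorem, Ann. of Math. 106 (1977).
\bibitem{HMZ} O. Hijazi, S. Montiel and X. Zhang, Dirac operator on embedded hypersurfaces, arXiv:math/0012262.
\bibitem{H} N. Hitchin, The geometry and topology of moduli spaces, Lecture Notes in Math. 1451, Springer (1990).
\bibitem{KW} I. Kapovich and R. Weidmann, Nielsen methods and groups acting on hyperbolic spaces, Geom. Dedicata 98 (2003).
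\bibitem{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The limit case, part 2, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{MY} L. Mazurowski and X. Yao, Euclidean domains with nearly maximal Yamabe quotient, arXiv:2501.12347.
\bibitem{MS} M. Mukherjee and U. Sarkar, Quantitative stability and strict inequalities for the Escobar functional, arXiv:2601.22665.
\bibitem{R} S. Raulot, The Hijazi inequality on manifolds with boundary, arXiv:math/0603510.
\bibitem{S} F. Schwartz, Monotonicity of the Yamabe invariant under connect sum over the boundary, Ann. Global Anal. Geom. 35 (2009).
\bibitem{Y} X. Yao, On the Yamabe invariant of certain compact manifolds with boundary, arXiv:2302.11445.
\end{thebibliography}

\end{document}
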